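\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Fgl}{F_{\gamma,\lambda}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\TV}{\operatorname{TV}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{question}{Question}

\title{The exact Gamma-limit of a class of non-local approximations of the total variation, for small exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-local functionals of Brezis, Seeger, Van Schaftingen and Yung with $p=1$ and exponent $\gamma>0$ Gamma-converge to a multiple of the total variation, with a constant given by an implicit cell formula. We compute this constant in every dimension, for all $\gamma$ below an absolute threshold. In this range the Gamma-limit is the relaxation of the pointwise limit. In dimension one the same conclusion is false for every $\gamma\geq 4/3$.

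The main step is a sharp inequality on the line, which says that no transition between two constants is cheaper than a single jump.

\vspace{2ex}
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 49J45, 26D10, 26B30.
\end{abstract}

\section{Introduction}

This paper is about the value of the Gamma-limit of the functionals introduced in~\cite{BVY,BSVY}, in the case in which they approximate the total variation.

Let $\Omega\subseteq\R^N$ be open, and let $\gamma>0$ and $\lambda>0$. We write $q:=1+\gamma$ throughout. For $u\in L^1_\loc(\Omega)$ we set
\begin{equation}\label{defn:F}
\Fgl(u,\Omega):=\lambda\iint_{\Omega\times\Omega}\one_{\{|u(y)-u(x)|>\lambda|y-x|^{q}\}}\,|y-x|^{\gamma-N}\,dx\,dy .
\end{equation}
This is the case $p=1$ of a family in which the prefactor is $\lambda^p$ and the threshold is $\lambda|y-x|^{1+\gamma/p}$. We set $\TV(u,\Omega):=|Du|(\Omega)$ if $Du$ is a finite measure, and $\TV(u,\Omega):=+\infty$ otherwise, and we put
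$$C_N:=\int_{\s^{N-1}}|x_1|\,d\mathcal{H}^{N-1}(x).$$
All Gamma-limits are taken in $L^1_\loc$ as $\lambda\to+\infty$.

\paragraph{\textmd{\textit{Previous literature and the problem of the constant}}}

For every $\gamma>0$ the following facts are known.
\begin{itemize}
\item (Pointwise limit) By~\cite[Theorem~1.2]{P1}, if $\TV(u,\R^N)<+\infty$ and $Du$ has no Cantor part, then
\begin{equation}\label{lim:SBV}
\lim_{\lambda\to+\infty}\Fgl(u,\R^N)=C_N\left\{\frac1\gamma|D^au|(\R^N)+\frac1{\gamma+1}|D^ju|(\R^N)\right\}.
\end{equation}
Lahti~\cite{Lahti} proved that the Cantor part contributes to the liminf with coefficient at least $1/(\gamma+1)$. The relaxation of the pointwise limit is therefore $\frac{C_N}{\gamma+1}\TV$.

\item (Lower bound) Gobbino and Picenni~\cite{GP} proved that the Gamma-liminf is at least $C_N\frac{\log 2}{2^{\gamma+1}-1}\TV$.

\item (Existence of the Gamma-limit) Lin, Yang, Yang, Yuan and Zhang~\cite{LYYYZ1,LYYYZ2} proved that the Gamma-limit exists and equals $k(N,\gamma)\TV$, answering questions in~\cite{Brezis,BSVY}. The constant $k(N,\gamma)$ is defined by a cell problem. The Gamma-limit with respect to area-strict convergence was computed in~\cite{LL}.
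\end{itemize}
Together these results give
$$C_N\cdot\frac{\log 2}{2^{\gamma+1}-1}\leq k(N,\gamma)\leq\frac{C_N}{\gamma+1},$$
and the two bounds stay apart even as $\gamma\to0^+$. For the related functionals with $\gamma=-p$, the Gamma-limit is strictly below the pointwise limit~\cite{Nguyen}, and its constant was found in~\cite{AGMP}. This led to the following problem, raised in~\cite{GP} and recorded as open in~\cite{P2}.

\begin{question}
What is the value of $k(N,\gamma)$? In particular, is the Gamma-limit equal to the relaxation of the pointwise limit?
\end{question}

\paragraph{\textmd{\textit{Our contribution}}}

We answer the question in all dimensions when $\gamma$ is small.

\begin{thm}\label{thm:main}
There exists an absolute constant $\gamma_0>0$ with the following property. For every $\gamma\in(0,\gamma_0]$, every $N\geq1$ and every open set $\Omega\subseteq\R^N$,
\begin{equation}\label{th:main}
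\Gamma\mbox{--}\liminf_{\lambda\to+\infty}\Fgl(u,\Omega)\geq\frac{C_N}{\gamma+1}\TV(u,\Omega)\qquad\forall u\in L^1_\loc(\Omega).
\end{equation}
If $\Omega$ is $\R^N$ or a bounded Lipschitz domain, the right-hand side is the Gamma-limit. In particular $k(N,\gamma)=C_N/(\gamma+1)$.
\end{thm}

This follows from an inequality on the line in which no limit is taken. We call \emph{transition} a bounded measurable function $u:\R\to\R$ that is constant near $-\infty$ and near $+\infty$, and we set
$$J(u):=|u(+\infty)-u(-\infty)|,\qquad E(u):=\frac q2\,F_{\gamma,1}(u,\R).$$
With this normalization $E=J$ for a single jump. Let $\omega_s(t):=\min\{|t|,s\}$. For $x<z<y$ and $s=(y-x)^q$ we define
$$D_u(x,z,y):=\omega_s(u(z)-u(x))+\omega_s(u(y)-u(z))-\omega_s(u(y)-u(x))\geq0 ,$$
and we call \emph{defect} of $u$ the quantity
$$\D(u):=\iiint_{x<z<y}\frac{D_u(x,z,y)}{(y-x)^3}\,dx\,dz\,dy .$$

\begin{thm}[Jumps are optimal]\label{thm:1D}
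If $\gamma\in(0,\gamma_0]$, then every transition satisfies
$$E(u)\geq J(u)+\frac18\,\D(u).$$
\end{thm}

The defect penalizes both the failure of monotonicity and the presence of steps that are close to each other. Hence the last term is a stability estimate. Some restriction on $\gamma$ is necessary in both theorems.

\begin{thm}[Failure for larger exponents]\label{thm:gap}
For every $\gamma\geq4/3$ there exists $\theta_\gamma<1$ such that
$$\Gamma\mbox{--}\limsup_{\lambda\to+\infty}\Fgl(u,\R)\leq\theta_\gamma\cdot\frac{C_1}{\gamma+1}\TV(u,\R)\qquad\forall u\in L^1_\loc(\R).$$
\end{thm}

\begin{rmk}[What remains open]
\begin{em}
The threshold $\gamma_0$ comes from explicit estimates, but it is small and we have not computed it. In particular Theorem~\ref{thm:main} does not reach the value $\gamma=N$ considered in~\cite{Brezis}, and we do not treat $p>1$. We expect that $E\geq J$ holds for all $\gamma\leq1$, but we have no proof.
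\end{em}
\end{rmk}

\paragraph{\textmd{\textit{Overview of the technique}}}

To a step function $u$ we associate a function $e(X)$, which describes the interactions between its jumps, in such a way that $E-J=\int_0^1e$ and $\D=\int_0^1(1-X)e$. For monotone functions $e\geq0$, and so $E\geq J$ for every $\gamma$. In general $e$ changes sign.

The graph of $u$ crosses any test curve an integer number $I$ of times, counted with sign, and $I^2\geq|I|$. Averaging over random test curves gives inequalities $\int\phi e\geq0$, all of which are equalities for a single jump. With a suitable random devil's staircase, the weight $\phi(X)$ is close to $X$, except in a thin layer near $X=1$. This alone would give $E\geq(1-o(1))J$ as $\gamma\to0^+$.

To get the exact constant, the missing part of the weight must cost a small multiple of $\D$, rather than a small multiple of $J$. We prove this by comparing $u$, at every scale, with a function that is almost monotone. The comparison is inefficient only where the graph of $u$ runs along the threshold curve. In that case either the defect is large, or the inequality $I^2\geq|I|$ has room to spare on straight test curves. A minimum principle with respect to dilations concludes the proof.

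\paragraph{\textmd{\textit{Comparison with related arguments}}}

The inequality $I^2\geq|I|$ is the source of the hypermetric inequalities for cut metrics~\cite{DL}, and inequalities of this kind appear in realizability problems for random sets~\cite{LR}. Random dyadic grids are a standard tool in harmonic analysis~\cite{NTV}. Dyadic stopping times were first applied to~(\ref{defn:F}) in~\cite{GP}. There they produce the lower bound itself, while here they only control an error term, so their constants do not matter. The passage from the line to $\R^N$ is the one in~\cite{GP}.

\paragraph{\textmd{\textit{Structure of the paper}}}

Section~\ref{sec:profile} introduces the function $e$ and states its three main properties. The last of them is the core of the argument, and is proved in section~\ref{sec:weight}. The three theorems are proved in section~\ref{sec:proofs}.

\section{The interaction profile}\label{sec:profile}

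A \emph{step function} is a piecewise constant transition with finitely many jump points $x_1<x_2<\ldots$. Let $u_{i-1}$ and $u_i$ be its values to the left and to the right of $x_i$. For $i<j$ and $s\geq0$ we set $d_{ij}:=x_j-x_i$ and
$$\psi_{ij}(s):=\omega_s(u_j-u_i)+\omega_s(u_{j-1}-u_{i-1})-\omega_s(u_j-u_{i-1})-\omega_s(u_{j-1}-u_i).$$
These functions are bounded and piecewise affine, they vanish at $s=0$, and they do not change if $u$ is replaced by $-u$. Let
$$\sigma_i(t):=\one_{\{u_i>t\}}-\one_{\{u_{i-1}>t\}}\in\{-1,0,1\}.$$
Since $\omega_s''=2\delta_0-\delta_s-\delta_{-s}$, integrating $\sigma_i(t)\sigma_j(t')\omega_s''(t'-t)$ in both variables gives
\begin{equation}\label{eq:psi}
\psi_{ij}(s)=\int_\R\sigma_i(t)\left[\sigma_j(t+s)+\sigma_j(t-s)-2\sigma_j(t)\right]dt .
\end{equation}
The \emph{interaction profile} of $u$ is the bounded continuous function
$$e(X):=\sum_{i<j}\psi_{ij}\left((d_{ij}/X)^q\right)\qquad\forall X>0 .$$

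\begin{prop}[Representation]\label{prop:repr}
For every $\gamma>0$ and every step function,
$$E(u)-J(u)=\int_0^1e(X)\,dX,\qquad\qquad\D(u)=\int_0^1(1-X)e(X)\,dX .$$
\end{prop}

\begin{prop}[Test inequality]\label{prop:test}
Let $i$ and $j$ range over a set of consecutive indices, let $a_i$ be real numbers, and let $I(t):=\sum_i\sigma_i(t+a_i)$. Then
$$\sum_{i<j}\psi_{ij}(|a_j-a_i|)\geq\frac12\int_\R\left(I(t)^2-|I(t)|\right)dt\geq0 .$$
\end{prop}

\begin{prop}[An increasing weight]\label{prop:weight}
There exists $\gamma_0>0$ such that for every $\gamma\in(0,\gamma_0]$ there is a function $g\in C^1((0,1])$, with $0\leq g\leq2$ and $g'\geq1/2$, such that every step function satisfies
$$\int_0^1g(X)e(X)\,dX\geq-\frac14\,\D(u).$$
\end{prop}

\subsection{Proof of Proposition~\ref{prop:repr}}

The function $f_s(h):=\int_\R\omega_s(u(x+h)-u(x))\,dx$ is continuous and piecewise affine for $h\geq0$. It vanishes at $0$, and its slope for large $h$ is $\omega_s(J)$. Each pair of jumps changes the slope by $-\psi_{ij}(s)$ at $h=d_{ij}$. Hence
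\begin{equation}\label{eq:fs}
f_s(h)=h\,\omega_s(J)+\sum_{i<j}\psi_{ij}(s)\min\{h,d_{ij}\}.
\end{equation}
The right derivative $\partial_sf_s(h)$ is the measure of $\{x:|u(x+h)-u(x)|>s\}$. With the substitution $s=h^q$ we obtain
\begin{align*}
E(u)&=q\int_0^\infty h^{\gamma-1}\,\partial_sf_s(h)\big|_{s=h^q}\,dh\\
&=J+\sum_{i<j}\int_0^\infty\psi_{ij}'(s)\min\{1,d_{ij}s^{-1/q}\}\,ds .
\end{align*}
The minimum is the measure of $\{X\in(0,1):(d_{ij}/X)^q>s\}$. The first formula follows by Fubini's theorem.

Now fix $h=y-x$ and $s=h^q$. By~(\ref{eq:fs}), the integral of $D_u$ in $x$ and $z$ is
$$2\int_0^hf_s(r)\,dr-hf_s(h)=\sum_{i<j}\psi_{ij}(s)\,d_{ij}(h-d_{ij})_+ .$$
We divide by $h^3$, integrate in $h$, and substitute $X=d_{ij}/h$. This gives the second formula.\qed

\subsection{Proof of Proposition~\ref{prop:test}}

Let $I_\pm(t):=\sum_i\sigma_i(t\pm a_i)$ and $I_0(t):=\sum_i\sigma_i(t)$. Expanding the squares and using~(\ref{eq:psi}),
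$$\sum_{i<j}\psi_{ij}(|a_j-a_i|)=\frac12\int I_+^2+\frac12\int I_-^2-\int I_0^2 .$$
The sum $I_0$ telescopes, so it takes values either in $\{0,1\}$ or in $\{0,-1\}$. Therefore
$$\int I_0^2=\left|\int I_0\right|=\left|\int I_\pm\right|\leq\int|I_\pm| .$$
Since $I_\pm$ are integer valued, $I_\pm^2\geq|I_\pm|$, and the conclusion follows.\qed

\section{Construction of the weight}\label{sec:weight}

In this section we prove Proposition~\ref{prop:weight}. We assume that $\gamma$ is smaller than a suitable absolute constant. The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants. We set
$$\ep:=\gamma^{3/4},\qquad\delta:=\gamma^{1/8},\qquad\text{so that}\qquad\frac\gamma\ep=\frac{\ep^2}{\gamma\delta^2}=\delta^2 .$$
We fix a smooth nondecreasing function $\vartheta$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,+\infty)$.

If $P$ is a finite measure on $(0,1]$ and $b\geq0$ is bounded and supported in $[0,1]$, then
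\begin{equation}\label{eq:mix}
\int_0^1b(\rho)\int e(\rho\xi)\,dP(\xi)\,d\rho=\int_0^1(b\star P)(X)\,e(X)\,dX ,
\end{equation}
where $(b\star P)(X):=\int b(X/\xi)\,\xi^{-1}dP(\xi)$.

In order to localize in space and scale we use the rescalings and the measure
$$u^{z,H}(x):=H^{-q}u(z+Hx),\qquad d\pi:=H^{q-2}\,dz\,dH\qquad(z\in\R,\ H>0).$$

\subsection{Testing with a devil's staircase}

\begin{lemma}\label{lem:dyadic}
There is a smooth function $\phi_1\geq0$ on $(0,1]$, vanishing on $[1-\ep,1]$, such that $\int_0^1\phi_1e\geq0$ for every step function, and
\begin{enumerate}
\item[(i)] $\phi_1'\geq1/2$ on $(0,1/10]$;
\item[(ii)] on $[1/20,1]$ we have $\phi_1(X)\leq X+C\delta$ and $\|\phi_1\|_{C^2}\leq C\ep^{-3}$;
\item[(iii)] on $[1/20,1-3\ep]$ we have $\phi_1(X)\geq X-C\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega$ be uniformly distributed in $[0,1)$, and let $L_k:=2^{k+\omega}$ for $k\in\Z$. Let $G_0$ be a uniformly distributed translate of $L_0\Z$. For $k\leq0$ we obtain $G_{k-1}$ from $G_k$ by adding the midpoints. For $k\geq0$ we obtain $G_{k+1}$ from $G_k$ by keeping every other point, with a fair coin deciding which ones. The law of this nested family of grids is invariant under translations and dilations, up to relabelling. We define a random nondecreasing function by $\Gamma(0)=0$ and
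$$\Gamma(y)-\Gamma(x):=\alpha\sum_{k\in\Z}L_k^q\cdot\#\left(G_k\cap(x,y]\right)\qquad(x<y),$$
where $\alpha>0$ is chosen below. The law of $Y:=(\Gamma(y)-\Gamma(x))/(y-x)^q$ does not depend on $x$ and $y$, so we compute it for $y-x=1$.

The indices $k<0$ contribute to the sum
$$\sum_{k<0}L_k^q\left(L_k^{-1}+O(1)\right)=\frac1{\gamma\log2}+O(1).$$
For $k\geq0$ the interval contains at most one point of $G_k$. Let $K$ be the largest $k\geq0$ for which it contains one, which is almost surely finite. Set $\alpha':=\alpha/(1-2^{-q})$ and $W:=\alpha'L_K^q$, with $W:=0$ if there is no such $k$. The indices $k\geq0$ contribute $W/\alpha+O(1)$. Thus we can choose $\alpha=\gamma\log2+O(\gamma^2)$ so that
$$W+1\leq Y\leq W+1+C\gamma .$$
For $s\geq\alpha'$, we have $W>s$ exactly when the interval meets the first grid whose mesh exceeds $(s/\alpha')^{1/q}$. Averaging in $\omega$, this event has probability $\kappa s^{-1/q}$, where $\kappa:=(\alpha')^{1/q}/(2\log2)\leq C\gamma$.

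Let $P$ be the law of $Y^{-1/q}$, which is a probability on $(0,1]$, and let $\Theta(t):=P((0,t))-\kappa t$. The previous estimates give
\begin{equation}\label{est:P}
P((0,1-\ep))\leq C\gamma/\ep,\qquad\qquad0\leq\Theta(t)\leq C\gamma t^2\quad\text{for }t\leq1/4 .
\end{equation}
We apply Proposition~\ref{prop:test} to all the jumps, with $a_i=\rho^{-q}\Gamma(x_i)$, and take expectations. We obtain $\int e(\rho\xi)\,dP(\xi)\geq0$ for every $\rho>0$. Now we set
$$b(\rho):=\rho\,\vartheta\left((1-\rho)/\ep\right),\qquad\phi_1:=b\star P .$$
Then $\int\phi_1e\geq0$ by~(\ref{eq:mix}). Since $0\leq b(\rho)\leq\rho$, with $b(\rho)=\rho$ for $\rho\leq1-2\ep$ and $b(\rho)=0$ for $\rho\geq1-\ep$, statements (ii) and (iii) follow from the first estimate in~(\ref{est:P}).

As for (i), let $X\leq1/10$. Then $\phi_1'(X)=\int k\,dP$, where $k(\xi):=b'(X/\xi)\xi^{-2}$. The interval $[1/4,1]$, where $k\geq1$, contributes at least $1-C\gamma$. On $(0,1/4)$ we write $dP=\kappa\,d\xi+d\Theta$. The first term contributes $-\kappa b(4X)/X=-4\kappa$. The second one, after an integration by parts, contributes at least $-\int_0^{1/4}k'\Theta$. We have $k'\leq0$ outside the interval $[X/(1-\ep),X/(1-2\ep)]$. This interval has length $O(\ep X)$, and on it $|k'|\Theta\leq C\gamma\ep^{-2}X^{-1}$. Hence $\phi_1'(X)\geq1-C\gamma/\ep\geq1/2$.
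\end{proof}

\subsection{Testing with straight staircases}

The second test inequality comes with a remainder, which detects graphs that stay close to a line of slope one.

\begin{lemma}\label{lem:line}
There are a smooth function $\phi_2\geq0$ on $(0,1]$ and a functional $\LL\geq0$ on step functions, with $\LL(-v)=\LL(v)$, that have the following properties.
\begin{enumerate}
\item[(i)] The function $\phi_2$ is constant on $(0,1/10]$ and vanishes on $[1-\ep,1]$. On $[1/20,1]$ we have $\phi_2\leq C$ and $\|\phi_2\|_{C^2}\leq C\ep^{-3}$.
\item[(ii)] Every step function satisfies $\int\LL(u^{z,H})\,d\pi\leq C\int_0^1\phi_2e$.
\item[(iii)] If $|v(y)-y-t_1|\leq20\ep$ for some $t_1\in\R$ and for all $y$ in a set $T\subseteq[-1,1]$ with $|T|\geq\delta/2$, then $\LL(v)\geq\gamma\delta^2/(C\ep)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n:=\lceil2^{1/\gamma}\rceil$, so that $2\leq n^\gamma$ and $(2n)^\gamma\leq5/2$. Given $z\in\R$, $L>0$ and $\rho>0$, we set $\ell:=L/n$ and $a:=\rho^{-q}(2L)^\gamma\ell$. We apply Proposition~\ref{prop:test} to the jumps in $(z,z+L)$, with $a_i:=a\lfloor(x_i-z)/\ell\rfloor$, and we call $S_u(z,L,\rho)\geq0$ the resulting left-hand side.

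\medskip\noindent\emph{The weight.} Let $\Lambda(t):=(1-|t|)_+$, and let $1\leq k\leq n-1$. The set of those $z$ for which $x_i,x_j\in(z,z+L)$ and $a_j-a_i=ka$ has measure $(n-k)\ell\,\Lambda(d_{ij}/\ell-k)$. With the substitution $t=d_{ij}/\ell$ we find
\begin{equation}\label{eq:line}
\gamma\iint S_u(z,L,\rho)\,\frac{dz\,dL}{L^2}=\int e(\rho\xi)\,dP(\xi),\qquad P:=\sum_{k=1}^{n-1}P_k ,
\end{equation}
where $P_k$ is the image of the measure $\gamma(1-k/n)\Lambda(t-k)\,dt/t$ on $(0,+\infty)$ under the map
$$t\mapsto\xi=\frac tk\left(\frac k{2n}\right)^{\gamma/q}.$$
The mass of $P_k$ is at most $C\gamma/k$, so the mass of $P$ is at most $C$. We need three more facts.
\begin{itemize}
\item $P$ is supported in $(0,1]$. Indeed $\xi^q\leq(k+1)^q/(k(2n)^\gamma)$. This bound first decreases and then increases with $k$, and it is at most $1$ for $k=1$ and for $k=n-1$.
\item $P$ has constant density on $(0,1/5)$. Indeed $t\geq1$ implies $t/k\geq1/2$, and hence $\xi\geq1/5$. For $t<1$ only $k=1$ occurs, and $\Lambda(t-1)/t=1$.
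\item $P([X,(1+3\ep)X])\leq C\ep$ for every $X>0$. Indeed the indices $k<1/\ep$ have total mass at most $C\gamma|\log\ep|\leq C\ep$. For the other ones $t/k=1+O(\ep)$, so they contribute only if $\log k$ lies in an interval of length $C\ep/\gamma$.
\end{itemize}
Let $\beta(\rho):=\ep^{-1}\vartheta'((1-\rho)/\ep)$, which is a probability density on $[1-2\ep,1-\ep]$. By these three facts, $\phi_2:=\beta\star P$ satisfies (i).

\medskip\noindent\emph{The remainder.} We define
$$\LL(v):=\gamma\int\beta(\rho)\,d\rho\int_8^{16}\frac{dL}{L^2}\int_{-5}^{-1}S_v(z,L,\rho)\,dz .$$
We have $S_{u^{z_0,H}}(z,L,\rho)=H^{-q}S_u(z_0+Hz,HL,\rho)$. Hence (ii) follows from~(\ref{eq:line}), (\ref{eq:mix}) and a change of variables.

To prove (iii), fix $\rho$ and $L$ as in the definition of $\LL$, so that $1\leq a/\ell\leq1+C\ep$ and $a\leq\ep$. Let $z_i:=z+i\ell$. For almost every $z$, the function $I$ of Proposition~\ref{prop:test} is
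$$I(t)=\sum_{i=0}^{n-1}\left(\one_{\{v(z_{i+1})>t+ia\}}-\one_{\{v(z_i)>t+ia\}}\right)\geq M_z(t)-1,$$
where $M_z(t)$ is the number of indices $1\leq i\leq n-1$ such that
$$t+(i-1)a<v(z_i)\leq t+ia .$$
Therefore $S_v\geq\frac12\int(M_z-2)_+^2\,dt$.

Each index with $z_i\in T$ is counted for $t$ in an interval of length $a$. All these intervals lie in one interval $U_z$ of length $C\ep$, centered at $t_1+z$. Moreover, for every $y\in T$ there are at least $3/\ell$ indices $1\leq i\leq n-1$ with $y-i\ell\in[-5,-1]$. It follows that
$$\int_{-5}^{-1}\int_{U_z}M_z(t)\,dt\,dz\geq\frac{3a}\ell|T|\geq\delta .$$
The domain of integration has area at most $C\ep$, which is much smaller than $\delta$. By the Cauchy--Schwarz inequality $\int_{-5}^{-1}S_v\,dz\geq\delta^2/(C\ep)$, and (iii) follows.
\end{proof}

\subsection{A local estimate for nonnegative weights}

We fix a nonnegative $\zeta\in C_c^\infty((-1,-1/2)\times(1/2,1))$ such that
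$$\iint\zeta\left(\frac{x-z}H,\frac{y-z}H\right)\frac{dz\,dH}{H^2}=1\qquad\forall x<y .$$
This is possible because the integral does not depend on $x$ and $y$. Let $\phi\in C^2(\R)$ be supported in $[1/20,1]$, and let $0<\mu\leq1/16$. For a step function $v$ we set
\begin{align*}
Q_\phi(v)&:=\sum_{i<j}\zeta(x_i,x_j)\int\phi(X)\,\psi_{ij}\left((d_{ij}/X)^q\right)dX,\\
\D_\mu(v)&:=\iiint_{-8<x<z<y<8}\frac{D_v(x,z,y)}{(y-x)^3}\min\left\{1,\frac{y-x}\mu\right\}dx\,dz\,dy .
\end{align*}
By scaling and Fubini's theorem,
\begin{equation}\label{eq:local}
\int Q_\phi(u^{z,H})\,d\pi=\int_0^1\phi e,\qquad\int\D_\mu(u^{z,H})\,d\pi\leq C|\log\mu|\,\D(u).
\end{equation}
Finally, we measure how long the graph of $v$ can follow a threshold curve by
$$\tau_\phi(v):=\sup_{|x_0|\leq1,\ t_0\in\R}\ \int_{\{|y|\leq1,\ |y-x_0|\geq1\}}\phi\left(\frac{|y-x_0|}{|v(y)-t_0|^{1/q}}\right)dy ,$$
with the convention $\phi(+\infty)=0$.

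\begin{lemma}\label{lem:local}
Assume that $0\leq\phi\leq1$, and let $m\leq1$ be such that $\|\phi\|_{L^1}\leq m$ and $\mu(1+\|\phi\|_{C^2})\leq m$. Then every step function $v$ satisfies
$$Q_\phi(v)\geq-C\min\left\{m,\ \left(\tau_\phi(v)+\sqrt m\right)\mu^{-\gamma}\D_\mu(v)\right\}.$$
\end{lemma}

\begin{proof}
We drop the subscript $\phi$, and we set $\nu:=\mu^{-\gamma}\D_\mu(v)$.

\subparagraph{\textmd{\textit{A kernel representation}}}

Let $r(d,s):=\frac dq\,s^{-1-1/q}\phi(d\,s^{-1/q})$, so that
$$Q(v)=\sum_{i<j}\zeta(x_i,x_j)\int\psi_{ij}(s)\,r(d_{ij},s)\,ds .$$
On $\{x<y\}$, the distribution $\partial_x\partial_y\,\omega_s(v(y)-v(x))$ is $\sum\psi_{ij}(s)\delta_{(x_i,x_j)}$. Integrating by parts,
$$Q(v)=\iint K\left(x,y,|v(y)-v(x)|\right)dx\,dy,$$
where
\begin{gather*}
K(x,y,\Delta):=\partial_x\partial_y\left[\zeta(x,y)\,G(y-x,\Delta)\right],\\
G(d,\Delta):=\int\min\{\Delta,(d/X)^q\}\,\phi(X)\,dX .
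\end{gather*}
On the support of $\zeta$ we have $d=y-x\in[1,2]$. Writing $X_\Delta:=d\,\Delta^{-1/q}$, we have $\partial_dG=qd^\gamma\int_{X_\Delta}^\infty X^{-q}\phi\,dX$, and therefore
\begin{equation}\label{eq:K}
K=q\,\zeta\,d^{\gamma-1}X_\Delta^{-\gamma}\,\phi(X_\Delta)+O(m).
\end{equation}
The first term is nonnegative, so $Q(v)\geq-Cm$. This also proves the lemma when $\nu\geq\sqrt m$. From now on we assume that $\nu\leq\sqrt m$. We also note that $K$ is independent of $\Delta$ for $\Delta\geq C$, and that
\begin{equation}\label{est:K}
|\partial_\Delta K|+|\partial_x\partial_\Delta K|+|\partial_y\partial_\Delta K|\leq C\|\phi\|_{C^2}\leq Cm/\mu .
\end{equation}

\subparagraph{\textmd{\textit{Choice of a dyadic grid}}}

Let $\ov(x,z,y)$ be the distance from $v(z)$ to the segment with endpoints $v(x)$ and $v(y)$. Then
\begin{equation}\label{est:ov}
\min\{\ov(x,z,y),(y-x)^q\}\leq D_v(x,z,y).
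\end{equation}
If $I=[x,y]$ has midpoint $z$, we write $\ov(I):=\ov(x,z,y)$. For every $x'\in(x,z)$ we have $\ov(I)\leq\ov(x',z,y)+\ov(x,x',y)$, and hence
\begin{equation}\label{est:mid}
\min\{\ov(I),|I|^q\}\leq4\left[D_v(x',z,y)+D_v(x,x',y)\right].
\end{equation}

Choose $a\in[-2,-1]$ and $L\in[4,8]$ independently and uniformly, and consider the dyadic subintervals $I=[x,y]$ of $[a,a+L]$. Let $k$ be the integer with $\mu/2<2^{-k}\leq\mu$. The intervals of generation $k$ have length in $[2\mu,8\mu]$. We set
\begin{align*}
A_1&:=\sum_{\text{generations}\,<k}\min\{\ov(I),|I|\},\\
A_2&:=\sum_{\text{generation }k}\ \int_x^y\min\{\mu^{-q}\ov(x,z,y),1\}\,dz,\\
A_3&:=\frac1\mu\sum_{\text{generation }k}\ \iint_{x<z<z'<y}\min\{\ov(x,z,z'),1\}\,dz\,dz' .
\end{align*}
The intensity of the random family of intervals $[x,x+h]$ is at most $Ch^{-2}\,dx\,dh$. We claim that each $A_i$ has expectation at most $C\nu$.
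\begin{itemize}
\item For $A_1$ we use $|I|\leq\mu^{-\gamma}|I|^q$, and we average~(\ref{est:mid}) in $x'$.
\item By~(\ref{est:ov}), the expectation of $A_2$ is at most $C\mu^{-2-q}\iiint D_v$, where the integral is over triples of diameter in $[2\mu,8\mu]$.
\item By~(\ref{est:ov}), the expectation of $A_3$ is at most $C\mu^{-2}\iiint h^{-q}D_v$, where the integral is over triples of diameter $h\leq8\mu$. For these triples $\mu^{-2}h^{-q}\leq C\mu^{-\gamma}h^{-3}\min\{1,h/\mu\}$.
\end{itemize}
All the triples involved lie in $(-8,8)$, so the claim follows. We fix $a$ and $L$ such that $A_1+A_2+A_3\leq C\nu$, and such that $v$ does not jump at any endpoint. Replacing $v$ with $-v$ if necessary, we assume that $v(a)\leq v(a+L)$.

\subparagraph{\textmd{\textit{An almost monotone competitor}}}

We start from $[a,a+L]$. An interval of generation less than $k$ is \emph{discarded} if $\ov(I)>|I|$, and is bisected otherwise. The intervals of generation $k$ that we reach are called \emph{terminal}. Let $Z$ be the union of the discarded intervals. We define two step functions $v_1$ and $w$ on $[a,a+L]\supseteq[-1,1]$.
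\begin{itemize}
\item On a discarded interval $[x,y]$ we set $v_1=w:=v(x)$.
\item On a terminal interval $[x,y]$, $v_1$ is the truncation of $v$ to the segment with endpoints $v(x)$ and $v(y)$, and $w$ is the monotone rearrangement of $v_1$. The rearrangement is nondecreasing if $v(x)\leq v(y)$, and nonincreasing otherwise.
\end{itemize}
The negative variation $V$ of $w$ is at most the sum of $(v(x)-v(y))_+$ over the final partition. This sum is zero for the initial partition, and bisecting $I$ increases it by exactly $\ov(I)$. Hence
\begin{equation}\label{est:V}
V+|Z|\leq A_1\leq C\nu .
\end{equation}

\subparagraph{\textmd{\textit{From $v$ to $v_1$}}}

Let $Z':=Z\cup\{|v-v_1|>\mu^q\}$. Then $|Z'|\leq A_1+A_2\leq C\nu$, and the integral of $|v-v_1|$ outside $Z'$ is at most $\mu^qA_2\leq C\mu\nu$. In particular $\tau(v_1)\leq\tau(v)+C\nu$.

For pairs with both points outside $Z'$ we use~(\ref{est:K}). For the other pairs we use~(\ref{eq:K}), dropping the nonnegative term of $v$ and estimating the one of $v_1$ by $\tau(v_1)$. We obtain
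\begin{equation}\label{est:v-v1}
Q(v)\geq Q(v_1)-C\nu\left(\tau(v)+\nu+m\right).
\end{equation}

\subparagraph{\textmd{\textit{From $v_1$ to $w$}}}

The rearrangement preserves measure and moves points by at most $8\mu$. Hence $\tau(w)\leq\tau(v_1)+Cm$.

Let $I=[x,y]$ be a terminal interval, say with $v(x)\leq v(y)$, the other case being symmetric. If $B\subseteq I$, and $B^*$ is the interval of the same measure at the right end of $I$, then an integration by parts gives
$$\left|\int_I\varphi\,(\one_B-\one_{B^*})\right|\leq\operatorname{Lip}(\varphi)\cdot\left|\{(z,z')\in B\times(I\setminus B):z<z'\}\right| .$$
Fix $y_0$ and $t_0$, and let $\Phi(z,t):=K(z,y_0,|t-t_0|)$. We apply the last inequality with $B=\{v_1>t\}\cap I$ and $\varphi=\partial_t\Phi(\cdot,t)$, and we integrate in $t$. Only $|t-t_0|\leq C$ matters, so by~(\ref{est:K})
$$\left|\int_I\left[\Phi(z,v_1(z))-\Phi(z,w(z))\right]dz\right|\leq\frac{Cm}\mu\iint_{x<z<z'<y}\min\{(v_1(z)-v_1(z'))_+,1\}\,dz\,dz' .$$
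Moreover $(v_1(z)-v_1(z'))_+\leq\ov(x,z,z')$. We sum over the terminal intervals, and we replace $v_1$ by $w$ first in one variable of $K$ and then in the other. This gives
\begin{equation}\label{est:v1-w}
|Q(v_1)-Q(w)|\leq CmA_3\leq Cm\nu .
\end{equation}

\subparagraph{\textmd{\textit{Estimate from below for $w$}}}

Now let $x_i$ and $\sigma_i$ refer to the jumps of $w$ in $(-1,1)$. Consider the signed measure $\sigma:=\sum_i\delta_{x_i}\otimes\sigma_i(t)\,dt$ on the plane, whose negative part $\sigma^-$ has mass at most $V$. Let $R$ be the bilinear form on measures with kernel
$$k(x,t;y,t'):=\zeta(x,y)\,r(y-x,|t'-t|)\in[0,C].$$
By~(\ref{eq:psi}),
\begin{equation}\label{eq:Qw}
Q(w)=R(\sigma,\sigma)-2\|\phi\|_{L^1}\int_\R\sum_{i<j}\zeta(x_i,x_j)\sigma_i(t)\sigma_j(t)\,dt .
\end{equation}

For fixed $t$, the nonzero $\sigma_i(t)$ alternate in sign. If none of them is negative, there is at most one of them, and the double sum vanishes. If $n_-(t)\geq1$ of them are negative, there are at most $3n_-(t)$ in total, and for each $i$ the alternating sum in $j$ is bounded by $C$. Since $\int n_-\leq V$, the last term of~(\ref{eq:Qw}) is $O(mV)$.

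Next let
$$\Pi(d,\Delta):=\int_0^\Delta r(d,|s|)\,ds=\operatorname{sign}(\Delta)\int_{X_{|\Delta|}}^\infty\phi(X)\,dX ,$$
so that $|\Pi|\leq m$ and $|\partial_d\Pi|\leq\phi(X_{|\Delta|})$. For fixed $(x,t)$, an integration by parts gives
$$\int k(x,t;\cdot)\,d\sigma=-\int\partial_y\left[\zeta(x,y)\,\Pi(y-x,\Delta)\right]\Big|_{\Delta=w(y)-t}\,dy=O(\tau(w)+m).$$
The same bound holds when the other point is fixed. Since $R(\sigma^+,\sigma^+)\geq0$,
\begin{align*}
R(\sigma,\sigma)&\geq-R(\sigma^-,\sigma)-R(\sigma,\sigma^-)-R(\sigma^-,\sigma^-)\\
&\geq-CV\left(\tau(w)+m+V\right).
\end{align*}
Together with~(\ref{est:V}), (\ref{est:v-v1}) and~(\ref{est:v1-w}), this shows that $Q(v)\geq-C\nu(\tau(v)+\nu+m)$. Since $\nu\leq\sqrt m$, the proof is complete.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:weight}}

For a large absolute constant $c_0$ we set
$$\phi_*(X):=\vartheta(20X)\left[X+c_0\delta-\phi_1(X)-\delta\phi_2(X)\right],\qquad g:=\phi_1+\delta\phi_2+\phi_* .$$
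By Lemmas~\ref{lem:dyadic} and~\ref{lem:line}, we can choose $c_0$ so that the bracket is nonnegative on $[1/20,1]$. Then $0\leq\phi_*\leq2$. Moreover $\phi_*\leq C\delta$ on $(0,1-3\ep]$, and $\phi_*(X)=X+c_0\delta$ on $[1-\ep,1]$.

On $[1/10,1]$ we have $g(X)=X+c_0\delta$. On $(0,1/10]$ the function $\phi_2$ is constant, so $g'$ is a convex combination of $\phi_1'$ and $1$, plus a nonnegative term. Hence $g'\geq1/2$ and $0\leq g\leq2$.

It remains to estimate $\int\phi_*e$. Let $\vartheta_t(X):=\vartheta((1-X)/t)$ and $m_j:=2^{-j}\gamma^2$. On $(0,1)$ we write $\phi_*=\phi_A+\phi_B+\sum_{j\geq1}\phi^{(j)}$, where
$$\phi_A:=\phi_*\vartheta_{3\ep},\qquad\phi_B:=\phi_*(\vartheta_{m_0}-\vartheta_{3\ep}),\qquad\phi^{(j)}:=\phi_*(\vartheta_{m_j}-\vartheta_{m_{j-1}}).$$
All the pieces are smooth, nonnegative, and supported in $[1/20,1]$. The $C^2$ norms of the first two are at most $C\gamma^{-7}$.

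\paragraph{\textmd{\textit{The part with small amplitude}}}

We apply Lemma~\ref{lem:local} to $\phi_A/(C\delta)$, with $m=1$, $\mu=\gamma^8$ and the trivial bound $\tau\leq2$. Since $\mu^{-\gamma}\leq C$, from~(\ref{eq:local}) we obtain
\begin{equation}\label{est:A}
\int\phi_Ae\geq-C\delta|\log\gamma|\,\D(u).
\end{equation}

\paragraph{\textmd{\textit{The main layer}}}

The function $\phi:=\phi_B/2$ is supported in $[1-6\ep,1]$. We apply Lemma~\ref{lem:local} with $m=6\ep$ and $\mu=\gamma^8$. If $\tau_\phi(v)\leq\delta$, then $Q_\phi(v)\geq-C\delta\,\D_\mu(v)$.

If $\tau_\phi(v)>\delta$, then for some $x_0$ and $t_0$ we have $\big||v(y)-t_0|-|y-x_0|\big|\leq20\ep$ on a subset of $[-1,1]$ of measure at least $\delta$, on which $y-x_0$ has constant sign. On at least half of this set $v(y)-t_0$ has constant sign as well. Hence statement (iii) of Lemma~\ref{lem:line} applies to $v$ or to $-v$, and
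$$Q_\phi(v)\geq-C\ep\geq-C\frac{\ep^2}{\gamma\delta^2}\LL(v)=-C\delta^2\LL(v).$$

In both cases $Q_\phi(v)\geq-C\delta\,\D_\mu(v)-C\delta^2\LL(v)$. Integrating with respect to $\pi$,
\begin{equation}\label{est:B}
\int\phi_Be\geq-C\delta|\log\gamma|\,\D(u)-C\delta^2\int\phi_2e .
\end{equation}

\paragraph{\textmd{\textit{The thin layers}}}

The function $\phi:=\phi^{(j)}/2$ is supported in $[1-4m_j,1-m_j]$, and $\|\phi\|_{C^2}\leq Cm_j^{-2}$. We apply Lemma~\ref{lem:local} with $m=Cm_j$ and $\mu=m_j^3$. Let $t_j:=m_j^{1/16}$. We claim that
\begin{equation}\label{est:thin}
Q_\phi(v)\geq-Ct_j\,\mu^{-\gamma}\D_\mu(v).
\end{equation}
If $\tau_\phi(v)\leq t_j$, this is the second bound of the lemma.

Otherwise we argue as for the main layer. We find a set $T\subseteq[-1,1]$, of diameter at most $1$ and measure at least $t_j/2$, on which $v(y)=t_0\pm|y-x_0|^q+O(m_j)$ with a fixed sign, and $|y-x_0|\geq1$. Up to replacing $v$ with $-v$,
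$$v(z)-v(x)\geq q(z-x)-Cm_j\qquad\text{for all $x<z$ in $T$.}$$
We split $T$ into five consecutive parts of equal measure, and we take $x$, $z$, $y$ in the first, third and fifth one. Let $h:=y-x\leq1$, $\Delta_1:=v(z)-v(x)$ and $\Delta_2:=v(y)-v(z)$. Since $\gamma\geq m_j^{1/2}$, the error $Cm_j$ is much smaller than $\gamma t_j$. Hence $\Delta_1,\Delta_2\geq t_j/C$ and $\Delta_1+\Delta_2-h^q\geq\gamma h-Cm_j\geq\gamma t_j/C$. It follows that
$$D_v(x,z,y)=\min\{\Delta_1,\ \Delta_2,\ h^q,\ \Delta_1+\Delta_2-h^q\}\geq\gamma t_j^2/C .$$
These triples have measure at least $t_j^3/C$, so $\D_\mu(v)\geq\gamma t_j^5/C\geq m_j^{13/16}/C$. Now~(\ref{est:thin}) follows from the first bound of the lemma, namely $Q_\phi(v)\geq-Cm_j$.

Integrating~(\ref{est:thin}) and summing, for $\gamma\leq1/96$ we obtain
\begin{equation}\label{est:C}
\sum_{j\geq1}\int\phi^{(j)}e\geq-C\sum_{j\geq1}m_j^{1/32}|\log m_j|\,\D(u)\geq-C\gamma^{1/20}\,\D(u).
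\end{equation}

\paragraph{\textmd{\textit{Conclusion}}}

We add~(\ref{est:A}), (\ref{est:B}) and~(\ref{est:C}). The series can be integrated term by term because $e$ is bounded. We find
$$\int_0^1ge\geq\int\phi_1e+(\delta-C\delta^2)\int\phi_2e-C\left(\delta|\log\gamma|+\gamma^{1/20}\right)\D(u).$$
The first two integrals on the right are nonnegative by Lemmas~\ref{lem:dyadic} and~\ref{lem:line}. For small $\gamma$ we have $C\delta^2\leq\delta$, and the coefficient of $\D(u)$ is at least $-1/4$.\qed

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:1D}}

Let $\theta\in[0,1]$ be the infimum of $E/J$ over step functions with $J>0$. Fix a step function $u$, and set $\mathcal{E}(\rho):=\int_0^\rho e(X)\,dX$. The profile of $x\mapsto u(\rho x)$ is $X\mapsto e(\rho X)$. Therefore Proposition~\ref{prop:repr} gives
$$\mathcal{E}(1)=E(u)-J(u),\qquad\int_0^1\mathcal{E}(\rho)\,d\rho=\D(u),\qquad\mathcal{E}(\rho)\geq-\rho(1-\theta)J(u).$$
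Let $g$ be as in Proposition~\ref{prop:weight}. Integrating by parts,
\begin{align*}
g(1)\,\mathcal{E}(1)&=\int_0^1ge+\frac12\int_0^1\mathcal{E}+\int_0^1\left(g'-\frac12\right)\mathcal{E}\\
&\geq\frac14\D(u)-(1-\theta)J(u)\int_0^1\rho\left(g'(\rho)-\frac12\right)d\rho .
\end{align*}
The last integral is at most $g(1)-1/4$, and $g(1)\leq2$. Hence
$$E(u)-J(u)\geq\frac18\D(u)-\frac78(1-\theta)J(u).$$
Dividing by $J(u)$ and taking the infimum, we get $1-\theta\leq\frac78(1-\theta)$. Thus $\theta=1$, and the theorem holds for step functions.

Now let $u$ be any transition. Take uniformly bounded step functions $u_k$ that converge to $u$ almost everywhere and coincide with $u$ outside a fixed bounded set. Fix $t\in(0,1)$. The pairs that contribute to $E(tu_k)$ lie in a fixed bounded set, on which $|y-x|^{\gamma-1}$ is integrable. Since $t<1$, almost every pair that contributes for infinitely many $k$ also contributes to $E(u)$. By Fatou's lemma,
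$$E(u)\geq\limsup_{k\to+\infty}E(tu_k)\geq tJ(u)+\frac18\D(tu).$$
We conclude by letting $t\to1^-$, again with Fatou's lemma.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{\textmd{\textit{Lower bound in dimension one}}}

For every transition $v$, a change of variables gives $\Fgl(v,\R)=\frac2qE(v(\lambda^{-1/q}\,\cdot))$. By Theorem~\ref{thm:1D},
\begin{equation}\label{est:cell}
\Fgl(v,\R)\geq\frac2q\,J(v)\qquad\forall\lambda>0 .
\end{equation}

Let $\Omega\subseteq\R$ be open, and let $u_\lambda\to u$ in $L^1_\loc(\Omega)$. Let $[c,d]\subseteq\Omega$, where $c$ and $d$ are Lebesgue points of $u$, say with $u(c)<u(d)$. For small $\eta>0$ we set $A:=u(c)+\eta$ and $B:=u(d)-\eta$, and we call $v_\lambda$ the truncation of $u_\lambda$ to $[A,B]$. We can choose $r<(d-c)/2$ such that, for all large $\lambda$, both sets
$$\{v_\lambda\neq A\}\cap(c,c+r)\qquad\text{and}\qquad\{v_\lambda\neq B\}\cap(d-r,d)$$
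have measure at most $\eta r$. Let $R:=((B-A)/\lambda)^{1/q}$, which is less than $r/2$ for large $\lambda$. By averaging, there are $c'\in(c,c+r/2)$ and $d'\in(d-r/2,d)$ such that both sets
\begin{equation}\label{defn:exc}
\{v_\lambda\neq A\}\cap(c',c'+R)\qquad\text{and}\qquad\{v_\lambda\neq B\}\cap(d'-R,d')
\end{equation}
have measure at most $2\eta R$.

Let $v$ be equal to $v_\lambda$ in $(c',d')$, to $A$ on the left, and to $B$ on the right. A pair that contributes to $\Fgl(v,\R)$ has diameter less than $R$. Unless it is contained in $(c',d')$, one of its points lies in one of the sets~(\ref{defn:exc}). Hence~(\ref{est:cell}) gives
$$\frac2q(B-A)\leq\Fgl(u_\lambda,(c,d))+8\eta\,\frac{\lambda R^q}\gamma=\Fgl(u_\lambda,(c,d))+\frac{8\eta}\gamma(B-A).$$
Letting $\lambda\to+\infty$ and then $\eta\to0^+$, we obtain
$$\liminf_{\lambda\to+\infty}\Fgl(u_\lambda,(c,d))\geq\frac2q\,|u(d)-u(c)| .$$
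The functional is superadditive on disjoint sets, and $\TV(u,\Omega)$ is the supremum of $\sum|u(d_i)-u(c_i)|$ over finite families of non-overlapping intervals of this kind. Since $C_1=2$, this proves~(\ref{th:main}) for $N=1$.

\paragraph{\textmd{\textit{Lower bound in higher dimension}}}

For $\xi\in\s^{N-1}$ and $y\in\xi^\perp$, let $u_{y,\xi}(t):=u(y+t\xi)$, defined on $\Omega_{y,\xi}:=\{t:y+t\xi\in\Omega\}$. The slicing formulas (see~\cite{AFP} and~\cite[Section~3.2]{GP}) read
\begin{align*}
\Fgl(u,\Omega)&=\frac12\int_{\s^{N-1}}d\mathcal{H}^{N-1}(\xi)\int_{\xi^\perp}\Fgl(u_{y,\xi},\Omega_{y,\xi})\,dy,\\
C_N\TV(u,\Omega)&=\int_{\s^{N-1}}d\mathcal{H}^{N-1}(\xi)\int_{\xi^\perp}\TV(u_{y,\xi},\Omega_{y,\xi})\,dy .
\end{align*}
Given $u_\lambda\to u$, we take a sequence that realizes the liminf, and a subsequence along which the $L^1$ distances to $u$ on compact sets are summable. For every $\xi$, almost every slice then converges in $L^1_\loc$. Now~(\ref{th:main}) follows from the one-dimensional case and Fatou's lemma.

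\paragraph{\textmd{\textit{Upper bound}}}

Let $\TV(u,\Omega)<+\infty$. If $\Omega$ is a bounded Lipschitz domain, we extend $u$ to a function in $BV(\R^N)$ with $|Du|(\partial\Omega)=0$ (see~\cite[Proposition~3.21]{AFP}). Fix $\eta>0$. By the coarea formula we can choose $t\in(0,1)$ such that $w:=\eta\lfloor u/\eta+t\rfloor$ has finite total variation, $Dw=D^jw$, and $|Dw|(\overline\Omega)\leq|Du|(\Omega)$. By~(\ref{lim:SBV}), and by~(\ref{th:main}) in $\R^N\setminus\overline\Omega$,
\begin{align*}
\limsup_{\lambda\to+\infty}\Fgl(w,\Omega)&\leq\lim_{\lambda\to+\infty}\Fgl(w,\R^N)-\liminf_{\lambda\to+\infty}\Fgl(w,\R^N\setminus\overline\Omega)\\
&\leq\frac{C_N}q|Dw|(\overline\Omega)\leq\frac{C_N}q|Du|(\Omega).
\end{align*}
Since $|w-u|\leq\eta$ and the Gamma-limsup is lower semicontinuous, the proof is complete.\qed

\subsection{Proof of Theorem~\ref{thm:gap}}

\paragraph{\textmd{\textit{The energy of a sawtooth}}}

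Let $n:=\lceil\gamma/2\rceil$, and let
$$w(x):=qx-\frac\gamma n\lfloor nx\rfloor ,\qquad\text{so that}\qquad0\leq w(x)-x<2 .$$
For $h>0$ we have $w(x+h)-w(x)=qh-\gamma k/n$, where $k:=\lfloor n(x+h)\rfloor-\lfloor nx\rfloor$. If $k\geq n$, this difference is at most $qh-\gamma$, which is at most $h^q$ by convexity.

If $h\geq1$, then $k\geq n$, and the difference is also at least $h-2\geq-h^q$. Such pairs do not contribute to the energy.

If $1-1/n<h<1$, then $k=n$ for a fraction $1-n(1-h)$ of the points $x$. These pairs do not contribute as soon as $h\geq h_0$, where $h_0\in(0,1)$ solves $h_0^q+qh_0=\gamma$. Counting all the remaining pairs with $h<1$, the energy $E$ per unit length is at most
$$\theta_\gamma:=1+\frac1\gamma-q\int_{\max\{h_0,1-1/n\}}^1\left(1-n(1-h)\right)h^{\gamma-1}\,dh .$$

We check that $\theta_\gamma<1$. If $4/3\leq\gamma\leq2$, then $n=1$ and $\theta_\gamma=1/\gamma+h_0^q$. Here $h_0^q<1/4$, because otherwise, using that $q\mapsto q(4^{-1/q}-1)$ is decreasing,
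$$0=h_0^q+1+q(h_0-1)\geq\frac54+3\left(4^{-1/3}-1\right)>0 .$$
If $\gamma>2$, the lower limit of integration is at most $1-1/q$. We substitute $h=1-t/q$, and we use Bernoulli's inequality and $n<1+\gamma/2$. The subtracted term is at least
$$\int_0^1\left(1-\frac{nt}q\right)\left(1-\frac tq\right)^{\gamma-1}dt\geq1-\frac{n+\gamma-1}{2q}>\frac{\gamma+4}{4(\gamma+1)}>\frac1\gamma .$$

\paragraph{\textmd{\textit{Replacing jumps by sawtooth ramps}}}

For a positive integer $M$, let $w_M$ be equal to $w$ on $[0,M]$, to $0$ on the left, and to $M$ on the right. Since $|w_M(x+h)-w_M(x)|\leq h+2$, only pairs with $h\leq2$ contribute to its energy. Hence $E(w_M)\leq\theta_\gamma M+c$, with $c$ independent of $M$.

Given a step function $u$, we replace each jump, of signed height $a$ at $x_0$, with the ramp
$$\frac aM\,w_M\left(\frac{x-x_0}r\right),\qquad r:=\left(\frac{|a|}{M\lambda}\right)^{1/q}.$$
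The resulting functions $u_\lambda$ converge to $u$ in $L^1_\loc(\R)$. For large $\lambda$ different ramps do not interact, and by scaling
$$\Fgl(u_\lambda,\R)=\frac2q\cdot\frac{E(w_M)}M\cdot\TV(u,\R).$$
Letting $M\to+\infty$, we obtain the conclusion for step functions. Every function of finite total variation on $\R$ is an $L^1_\loc$ limit of step functions with no larger variation, so the general case follows by lower semicontinuity.\qed

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara. \emph{Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

\bibitem{AGMP} C.~Antonucci, M.~Gobbino, M.~Migliorini, N.~Picenni. Optimal constants for a nonlocal approximation of Sobolev norms and total variation. \emph{Anal. PDE} 13 (2020), 595--625.

\bibitem{Brezis} H.~Brezis. Some of my favorite open problems. \emph{Rend. Lincei Mat. Appl.} 34 (2023).

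\bibitem{BSVY} H.~Brezis, A.~Seeger, J.~Van Schaftingen, P.-L.~Yung. Families of functionals representing Sobolev norms. \emph{Anal. PDE} 17 (2024), 943--979.

\bibitem{BVY} H.~Brezis, J.~Van Schaftingen, P.-L.~Yung. A surprising formula for Sobolev norms. \emph{Proc. Natl. Acad. Sci. USA} 118 (2021).

\bibitem{DL} M.~Deza, M.~Laurent. \emph{Geometry of cuts and metrics}. Springer, 1997.

\bibitem{GP} M.~Gobbino, N.~Picenni. Gamma-liminf estimate for a class of non-local approximations of Sobolev and BV norms. \emph{J. Funct. Anal.} 289 (2025), 111106.

\bibitem{LR} R.~Lachi\`eze-Rey. The convex class of realisable unit covariances. arXiv:1301.4402.

\bibitem{Lahti} P.~Lahti. A sharp lower bound for a class of non-local approximations of the total variation. arXiv:2310.03550.

\bibitem{LL} P.~Lahti, Z.~Li. Non-local functionals, total variation, and Gamma-convergence with respect to area-strict convergence. arXiv:2502.06613.

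\bibitem{LYYYZ1} X.~Lin, D.~Yang, S.~Yang, W.~Yuan, Y.~Zhang. $\Gamma$-convergence of weak-type nonlocal functionals on bounded domains. arXiv:2608.18414.

\bibitem{LYYYZ2} X.~Lin, D.~Yang, S.~Yang, W.~Yuan, Y.~Zhang. Gamma-convergence of weak-type nonlocal functionals. arXiv:2610.07001.

\bibitem{NTV} F.~Nazarov, S.~Treil, A.~Volberg. The $Tb$-theorem on non-homogeneous spaces. \emph{Acta Math.} 190 (2003), 151--239.

\bibitem{Nguyen} H.-M.~Nguyen. $\Gamma$-convergence, Sobolev norms, and BV functions. \emph{Duke Math. J.} 157 (2011), 495--533.

\bibitem{P1} N.~Picenni. New estimates for a class of non-local approximations of the total variation. \emph{J. Funct. Anal.} 287 (2024), 110419.

\bibitem{P2} N.~Picenni. Lower bounds and Poincar\'e inequality for the Brezis--Seeger--Van Schaftingen--Yung functionals. arXiv:2610.05929.

\end{thebibliography}

\end{document}
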